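\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}
\def\paradot#1{\medskip\noindent{\bf\boldmath #1.}}
\def\E{\mathbb E}\def\N{\mathbb N}\def\G{{\cal G}}
\def\Rw{\hat R}\def\Ra{\bar R}\def\eps{\varepsilon}

\begin{document}
\title{\bf Unknown Alphabets with Memory:\\ The Redundancy of Hidden Markov and Context Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pattern of a sequence is what remains when the names of its symbols are erased. Patterns of $n$ i.i.d.\ symbols can be coded with redundancy about $n^{1/3}$, whatever the alphabet. I determine the minimax pattern redundancy of sources with $s$ states, hidden or visible, for all $s\le n$. Up to an absolute constant factor it is
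\[
 n\Big[\ln\frac1{1-y}-y\Big],\qquad y=n^{-1/(s+2)} .
\]
For worst-case redundancy the factor tends to $1$ as $s\to\infty$. In particular,
(i) hidden Markov sources with a fixed number of states have redundancy $\Theta(n^{s/(s+2)})$, which closes the gap left by Dhulipala and Orlitsky (2006), and
(ii) universal coding over unknown alphabets is possible if and only if $s=o(\ln n)$.
For visible states I also give a randomized polynomial-time online estimator that is within a factor $O((\ln n)^{4/(s+2)})$ of optimal throughout this range.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:Intro}

Text and similar data have two awkward features at once. The alphabet is huge or unknown, and the law of the next symbol depends on the past. Hutter \cite{Hut13} designs an online i.i.d.\ estimator for the first feature, to be used within the contexts of a model that handles the second. This leaves the question of what the combination can achieve at best. How much memory can be learned when nothing is known about the alphabet?

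\paradot{Patterns}
No code is universal for all i.i.d.\ sources on an infinite alphabet \cite{Kie78}, because naming a new symbol can be arbitrarily expensive. Escape-based estimators such as that of \cite{Hut13} therefore pay separately for the names and for the pattern of repetitions. Orlitsky, Santhanam and Zhang \cite{OSZ04} showed that the second cost can be controlled: the pattern redundancy of i.i.d.\ sources lies between orders $n^{1/3}$ and $n^{1/2}$. Acharya et al.\ \cite{ADO12,ADJOS13} identified the exponent as $1/3$.

\paradot{Sources with memory}
Dhulipala and Orlitsky \cite{DO06} showed that this fails for Markov chains on an unrestricted alphabet, whose per-symbol pattern redundancy is unbounded. They also showed that it does vanish for hidden Markov sources with a small number $s$ of states. Their upper bound counts $s$-dimensional integer partitions, which gives the exponent $s/(s+1)$, and their lower bound does not match it. To my knowledge neither the true exponent for any $s\ge2$ nor the largest affordable $s$ has been determined since.

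\paradot{Main contribution}
Theorem~\ref{thm:main} answers both questions with one closed formula. It is valid from bounded $s$ up to $s=n$, loses no logarithmic factors, and has the exact leading constant in the worst case as $s\to\infty$. It also covers visible states chosen by an adversary, and hence arbitrary context models. For these, Theorem~\ref{thm:online} gives a polynomial-time estimator that shares what it learns about a symbol between contexts. The case $s=1$ is the i.i.d.\ problem; the contribution of this paper concerns $s\ge2$.

\paradot{Contents}
Section~\ref{sec:Prelim} fixes notation. Section~\ref{sec:Red} states and discusses the redundancy formula, and Section~\ref{sec:Online} presents the estimator. Section~\ref{sec:Compare} relates both to other work, and Section~\ref{sec:Disc} concludes. The proofs are in Appendices~\ref{app:Tools}--\ref{app:Online}, and Appendix~\ref{app:Notation} lists the notation.

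\section{Preliminaries}\label{sec:Prelim}

\paradot{Sources ($s$, $z$, $p$, $T$)}
The alphabet is any countable set. A source has emission laws $p=(p_1,\dots,p_s)$ on it. Given states $z=z_{1:n}\in\{1,\dots,s\}^n$, the symbols $x_t\sim p_{z_t}$ are independent. The source is {\em hidden Markov} if $z$ is an unobserved Markov chain, with any initial law and transition matrix. The vector $T\in\N^s$ records how often each state occurs.

\paradot{Patterns and profiles ($\psi$, $\nu$, $\varphi$)}
The pattern $\psi$ replaces each symbol by the rank of its first appearance, so {\tt banana} becomes $123232$. Equivalently, it is a partition of the time points. I write $P_p(\psi|z)$ for its probability with $z$ held fixed. The {\em count vector} $\nu\in\N^s$ of a symbol records how often it was emitted in each state. The {\em profile} $\varphi$ is the multiset of nonzero count vectors. The probability $P_p(\psi|z)$ depends on $(\psi,z)$ only through $\varphi$.

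\paradot{Redundancy ($\Rw$, $\Ra$, $V$)}
With $P$ ranging over the pattern laws of all $s$-state hidden Markov sources, the worst-case and expected redundancies are
\[
 \Rw:=\inf_Q\sup_P\max_\psi\ln\frac{P(\psi)}{Q(\psi)},\qquad
 \Ra:=\inf_Q\sup_P\E_P\ln\frac{P(\psi)}{Q(\psi)} .
\]
Clearly $\Ra\le\Rw$, and $\Rw=\ln\sum_\psi\sup_PP(\psi)$ by \cite{Sht87}. For visible states the predictor sees $z_t$ before predicting $\psi_t$, and
\[
 V:=\inf_Q\max_{z,\psi}\ \ln\frac{\sup_pP_p(\psi|z)}{\prod_tQ(\psi_t|\psi_{<t},z_{\le t})} .
\]
The maximum is over all pairs, so $z_t$ may be any function of the past, such as a leaf of a context tree. All three quantities are nondecreasing in $s$.

\paradot{Scales ($y$, $\kappa$, $\Phi$, $\delta$, $F$)}
Put
\[
 y:=n^{-1/(s+2)},\qquad \kappa:=y^{-2},\qquad \Phi:=n^{s/(s+2)}=n/\kappa=y^{-s}=\kappa^{s/2},
\]
\[
 \delta(y):=\ln\frac1{1-y}-y=\frac{y^2}2+\frac{y^3}3+\cdots,\qquad F:=n\,\delta(y)\ \ge\ \Phi/2\ \ge\ n^{1/3}/2 .
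\]

\paradot{Conventions}
For vectors, $|\lambda|:=\sum_z\lambda_z$ and $\lambda^\nu:=\prod_z\lambda_z^{\nu_z}$, and $\pi_\lambda$ is the product of Poisson laws with means $\lambda_z$. The letters $c,C$ denote positive absolute constants, which may change from line to line. All $O(\cdot)$ and $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in $s$.

\section{\boldmath Redundancy for $s$ States}\label{sec:Red}

\begin{theorem}[Minimax pattern redundancy]\label{thm:main}
There are absolute constants $c,C>0$ and a sequence $\eta_n\to0$ such that for all $n\ge2$ and $1\le s\le n$,
\[
 (1-\eta_n)F\ \le\ \Rw,\,V\ \le\ \Big(1+\frac C{\sqrt s}+\eta_n\Big)F
 \qquad\text{and}\qquad cF\ \le\ \Ra\ \le\ \Rw .
\]
\end{theorem}

\paradot{Discussion of $F$}
The formula joins four regimes of $\Rw$ and $V$, and $\Ra$ has the same order in each:
\[
\begin{array}{c|c|c|c}
 s\text{ fixed} & 1\ll s\ll\ln n & s\sim\gamma\ln n & \ln n\ll s\le n\\ \hline
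 \rule{0ex}{3ex}\Theta(n^{s/(s+2)}) & \sim\frac12n^{s/(s+2)} & \sim n\,\delta(e^{-1/\gamma}) & \sim n\ln\frac s{\ln n}
\end{array}
\]
Since $F/n\to0$ exactly when $y\to0$, there is a threshold.

\begin{corollary}[Affordable memory]
Each of $\Rw/n$, $\Ra/n$ and $V/n$ tends to zero if and only if $s=o(\ln n)$.
\end{corollary}

Neither $n$ nor $s$ needs to be known. Extend the optimal law for $(n,s)$ arbitrarily beyond time $n$, and mix these laws with weights $1/[n(n+1)s(s+1)]$. The result is one online predictor whose redundancy is $\Rw+O(\ln n)$ for all $s\le n$ simultaneously.

\paradot{Coding the sequence itself}
Suppose the base alphabet has size $D$, and each new symbol is named uniformly among the unseen ones, as in \cite{Hut13}. A sequence with $m$ distinct symbols then receives probability $Q(\psi)(D-m)!/D!$. A source $P$ whose symbols have been renamed at random gives it probability $P(\psi)(D-m)!/D!$. So Theorem~\ref{thm:main} bounds, independently of $D$, the loss against an oracle that knows the entire source except for the names.

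\paradot{Other models}
In a prob\-abil\-is\-tic automaton the next state may depend on the emitted symbol. Bigram models of nonnegative rank $s$ are examples. Using pairs of consecutive states turns such an automaton into a hidden Markov source with $s^2$ states. For fixed $s$ its pattern redundancy is therefore $O(n^{1-2/(s^2+2)})$, for any vocabulary.

\paradot{Proof idea}
Erasing the names of $D$ symbols saves at most $\ln D!$ nits. Subtracting this from the ordinary redundancy and choosing the best $D$ gives the lower bound $F$.

The upper bound has to show that nothing more is saved, although a pattern probability is a sum over all ways of matching names to symbols. I split the symbols by their expected count. Infrequent symbols may number about $n$, so even a constant loss for each would be too much. I dominate their laws, almost without loss, by mixtures from a small fixed dictionary. The frequent symbols are replaced by a small random sample of them together with the envelope $\sup_\lambda\pi_\lambda$. After exponential tilting, the envelope has mass $y^{-s}=\Phi$, and the tilt costs $n\delta(y)=F$.

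\section{An Online Estimator for Visible States}\label{sec:Online}

The codes behind Theorem~\ref{thm:main} are not efficient. For visible states most of the guarantee is available in polynomial time.

\paradot{Symbol types}
A {\em type} $g\in(0,\infty)^s$ lists the weight of a symbol in every state. Let $\eps:=5(\ln^2n/n)^{1/(s+2)}$. For each power of two $a\in(\frac12n^{-3},2s]$ put $\Delta_a:=a\eps^2/s$, and define
\[
 \G:=\bigcup_a\big\{g\in\{\Delta_a,4\Delta_a,9\Delta_a,\dots\}^s:\ |g|\le4a\big\}.
\]
A vector $G=(G_g)_{g\in\G}$ specifies the expected number of symbols of each type.

\paradot{Main model}
Suppose that after $t$ steps the state counts are $T$ and the observed symbols have count vectors $\nu_1,\dots,\nu_m$. Define
\begin{equation}\label{eq:U}
\begin{aligned}
 M_G(\nu)&:=\sum_gG_g\,g^\nu e^{-\langle g,T\rangle},\\
 U_t(G)&:=\exp\Big(t-\sum_gG_g(1-e^{-\langle g,T\rangle})\Big)\prod_{j=1}^mM_G(\nu_j).
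\end{aligned}
\end{equation}
Let $U_t$ be the average of $U_t(G)$ over the box $[\frac12,B]^\G$, where $B:=4(n^2+1)$. On seeing the next state, the estimator gives each of the $m+1$ continuations of the pattern a probability proportional to the resulting $U_{t+1}$.

\paradot{Discussion of the model}
Fix $G$, and let $T$ include the current state $z$. An old symbol then has weight $M_G(\nu+e_z)/M_G(\nu)$, where $e_z$ is the unit vector, and the escape has weight $M_G(e_z)$. This is the rule of Good and Robbins \cite{Goo53,Rob56}, applied to the counts in all contexts at once. For $s=1$ and the continuous intensity $G(dg)=\beta e^{-g}dg/g$, the weights are proportional to $\nu$ and $\beta$, which is the constant-$\beta$ model of \cite{Hut13}. The estimator thus learns a whole intensity in place of one escape parameter.

\begin{theorem}[Polynomial-time online estimator]\label{thm:online}
Let $n$ be large and $s\le\frac12\ln n$. On every pair $(z,\psi)$, the estimator has regret at most
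\[
 C\,n^{s/(s+2)}(\ln n)^{4/(s+2)}
\]
against $\sup_pP_p(\psi|z)$. A randomized implementation achieves this with probability at least $1-2^{-n}$, in time polynomial in $n$. The polynomial depends neither on $s$ nor on the alphabet.
\end{theorem}

The excess factor over Theorem~\ref{thm:main} is bounded once $s\ge\ln\ln n$, and the per-symbol regret vanishes whenever $s=o(\ln n)$.

\section{Comparison to Other Methods}\label{sec:Compare}

\paradot{Earlier pattern bounds}
The closest work is \cite{DO06}. Theorem~\ref{thm:main} lowers its upper exponent from $s/(s+1)$ to the true value. That paper also derives lower bounds, by Hayman's theorem, and I claim no priority for the worst-case lower exponent at fixed $s$. Recent competitive large-alphabet estimators, such as nonparametric maximum likelihood \cite{HNSW25} and layered simplex mixtures \cite{FFUS26}, concern i.i.d.\ sources.

\paradot{Known alphabets}
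For a hidden Markov source on $D$ named symbols, the classical bound is of order $(sD+s^2)\ln n$; see \cite{HJW24}. It says nothing once $sD$ approaches $n$. Theorem~\ref{thm:main} holds for all $D$ at once.

\paradot{Borrowed techniques}
Poissonized profiles come from \cite{ADO12,ADJOS13}. Discounting the $D!$ namings appears in \cite{Sha06}. The tilted envelope underlies the i.i.d.\ analyses in \cite{SW12,YB17}. Low nonnegative rank was used to control profile probabilities in \cite{ACSS21}. Lemma~\ref{lem:sample} is a log-loss form of Maurey's sampling argument \cite{Pis81}. Computing a universal mixture by log-concave integration follows \cite{KV02}.

\section{Conclusion}\label{sec:Disc}

Over an unknown alphabet, $s$ states cost about $n[-\ln(1-y)-y]$ nits with $y=n^{-1/(s+2)}$, whether the states are hidden or visible. Memory can therefore be learned universally exactly when $s=o(\ln n)$.

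I have not determined the leading constant for fixed $s$, nor that of the expected redundancy. The hidden Markov lower bound uses a periodic chain, and classes with a prescribed mixing time are not treated. The estimator of Section~\ref{sec:Online} is polynomial but not fast, and I have not tested it on data. For hidden states I give no efficient code; the conditional hardness results in \cite{SKLV18,HJW24} suggest that there is none once $s$ is a large constant.

\appendix
\section{Elementary Tools}\label{app:Tools}

All proofs assume that $n$ exceeds an absolute constant. The finitely many other cases of Theorem~\ref{thm:main} are absorbed into $c$ and $\eta_n$, since every quantity there is positive and finite.

\paradot{The tilted envelope}
Let $\omega(j):=j^je^{-j}/j!=\max_\lambda\pi_\lambda(j)$, and $\omega(\nu):=\prod_z\omega(\nu_z)$. The classical tree-function identity is $\sum_{j\ge0}j^j(\tau e^{-\tau})^j/j!=1/(1-\tau)$ for $0\le\tau<1$. At $\tau=1-y$ it reads
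\begin{equation}\label{eq:tree}
 \sum_{j\ge0}\omega(j)e^{-\delta(y)j}=\frac1y\qquad\text{for every }y\in(0,1).
\end{equation}
Differentiate, using $\delta'(y)=y/(1-y)$. The law $W(j):=y\,\omega(j)e^{-\delta(y)j}$ then has mean $(1-y)/y^2$ and variance $(1-y)(2-y)/y^4$.

\begin{lemma}[Rounding]\label{lem:round}
For $\lambda\ge0$ and $\Delta>0$ there is a random $\lambda'\in\{\Delta,4\Delta,9\Delta,\dots\}$ with $\sqrt{\lambda'}\le\sqrt\lambda+\sqrt\Delta$ and $\E\lambda'\le\lambda+\Delta$ such that
\[
 \lambda^je^{-\tau\lambda}\ \le\ e^{\tau\Delta}\,\E\big[\lambda'^je^{-\tau\lambda'}\big]\qquad\text{for all }j,\tau\ge0 .
\]
\end{lemma}
\begin{proof}
If $\lambda\le\Delta$, take $\lambda'=\Delta$. Otherwise choose between the neighbours $\Delta u^2$ and $\Delta(u+1)^2$ so that $\E\ln\lambda'=\ln\lambda$. The error of linearly interpolating $\exp$ gives
\[
 \E\lambda'-\lambda\le\tfrac18\Delta(u+1)^2\big(2\ln(1+1/u)\big)^2\le2(\ln2)^2\Delta\le\Delta .
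\]
In both cases $j\ln\lambda-\tau\lambda\le\tau\Delta+\E[j\ln\lambda'-\tau\lambda']$. Apply Jensen's inequality.
\end{proof}

The sum $S(T):=\sum_\psi\sup_pP_p(\psi|z)$ depends on $z$ only through $T$. Let $R^*:=\max_{|T|=n}\ln S(T)$.

\begin{lemma}[Reductions]\label{lem:red}
(a) Restricting $p$ to an alphabet of size $n^2$ lowers $\sup_pP_p(\psi|z)$ by a factor of at most $2$.\\
(b) $\Rw,V\le R^*+(s^2+1)\ln(n+1)$.\\
(c) $\Rw,V\le n\ln s+3\sqrt n$.
\end{lemma}
\begin{proof}
(a) Map the alphabet to $\{1,\dots,n^2\}$ by a uniformly random function. Any given sequence keeps its pattern with probability at least $1-\binom n2/n^2\ge\frac12$.

(b) For hidden Markov sources,
$\sum_\psi\sup_PP(\psi)\le e^{R^*}\sum_z\sup_PP(z)$.
The last sum is at most $s(n+1)^{s^2}$, because $P(z)$ depends only on the first state and the transition counts.

For visible states, fix $T$. Then $\sup_pP_p(\psi|z)/S(T)$ is a law on the partitions of the slots $\{(z,j):j\le T_z\}$, and it does not depend on how the states are interleaved. Predict with its conditional probabilities, revealing slots in the order in which the states arrive. If a state runs out of slots, predict arbitrarily from then on. Mix uniformly over the at most $(n+1)^s$ choices of $T$.

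(c) Let $\bar p$ be the average of the $p_z$. Since $p_z\le s\bar p$, every pattern probability is at most $s^n$ times its i.i.d.\ probability under $\bar p$. For one state, $S(n)$ is at most the number of profiles, that is, of integer partitions of $n$. This is at most $e^{3\sqrt n}$.
\end{proof}

\section{Proof of the Lower Bounds in Theorem~\ref{thm:main}}\label{app:Lower}

For $s>n/\ln n$ we have $F\sim n\ln n$, and the same holds at $s=\lfloor n/\ln n\rfloor$. By monotonicity I may therefore assume $s\le n/\ln n$. Put $\ell:=\lfloor n/s\rfloor$. Then $s\ell=(1-o(1))n$. Also $\ell y^2\sim\Phi/s\to\infty$: for $s\le\ln n$ use $\Phi\ge n^{1/3}$, and for larger $s$ use $y^2\ge e^{-2}$.

\paradot{Names are worth at most $\ln D!$}
Let the states cycle deterministically, and let the alphabet have size $D$. A pattern has at most $D!$ preimages. So any pattern law $Q$ defines a sub-probability $Q'(x):=Q(\psi(x))/D!$ on sequences. Since $P(x)\le P(\psi(x))$, the redundancy of $Q'$ exceeds that of $Q$ by at most $\ln D!$.

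The sequence consists of $s$ independent i.i.d.\ strings, each of length at least $\ell$. Consequently
\begin{equation}\label{eq:names}
 \Rw,V\ \ge\ s\ln S_D(\ell)-\ln D!,\qquad \Ra\ \ge\ s\,I_D(\ell)-\ln D! .
\end{equation}
Here $S_D(\ell):=\sum_{x_{1:\ell}}\sup_\theta\prod_t\theta(x_t)$ is the i.i.d.\ Shtarkov sum, which is nondecreasing in $\ell$. The quantity $I_D(\ell)$ is the mutual information between $\theta$ and $\ell$ draws from $\theta$, under any prior we choose.

\paradot{Worst case}
Fix $\eps\in(0,\frac12)$ and take $D:=\lfloor(1-\eps)\ell y^2/(1-y)\rfloor$, which tends to infinity. A sum of $D$ independent variables with law $W$ has mean $(1-\eps-o(1))\ell$ and variance at most $2\ell/y^2=o(\ell^2)$. By Chebyshev's inequality, it takes some value $\ell'\in[(1-2\eps)\ell,\ell]$ with probability at least $1/(2\ell+2)$. That probability equals
\[
 y^De^{-\delta(y)\ell'}\sum_{j_1+\dots+j_D=\ell'}\prod_i\omega(j_i)
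 =y^De^{-\delta(y)\ell'}\,\omega(\ell')\,S_D(\ell').
\]
As $\omega\le1$ and $y^{-s}=\Phi$, it follows that
\[
 s\ln S_D(\ell)\ \ge\ (1-2\eps)\,s\ell\,\delta(y)+D\ln\Phi-s\ln(2\ell+2).
\]
Since $s(1-y)\ge1-y^s=1-1/\Phi$, we have $D\le\Phi$, so $\ln D!\le D\ln\Phi$. The last term is $o(F)$: it is $O(\ln^3n)$ for $s\le\ln^2n$, and for larger $s$ it is $O(n)$ while $F/n\to\infty$. Now \eqref{eq:names} gives $\Rw,V\ge(1-2\eps-o(1))F$. Let $\eps\to0$ slowly.

\paradot{Expectation, $s\le C\ln n$}
Let $\theta$ be uniform on the simplex, and $J:=D-1$. The first $J$ coordinates of $\theta$ have differential entropy $-\ln J!\ge-J\ln J$. The empirical frequencies estimate them with total squared error at most $1/\ell$. So their conditional entropy is at most $\frac J2\ln\frac{2\pi e}{\ell J}$, and
\[
 I_D(\ell)\ \ge\ \frac J2\ln\frac\ell{2\pi eJ} .
\]
Take $J:=\lfloor\Phi/(4\pi e^3s)\rfloor$. Then $\ell/(2\pi eJ)\ge e^2\kappa$, so $sI_D(\ell)\ge sJ+J\ln\Phi$. Also $\ln D!\le J\ln D\le J\ln\Phi$. Hence $\Ra\ge sJ\ge c\Phi$. In this range $y$ is bounded away from $1$, so $F=O(\Phi)$.

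\paradot{Expectation, $s>C\ln n$}
Split the alphabet into $\ell$ groups of size $b:=\lfloor s/\ln n\rfloor$. Choose one symbol uniformly from each group, and let $\theta$ be uniform on the chosen symbols. Each choice is revealed by the sample with probability at least $1-1/e$, so $I_D(\ell)\ge(1-1/e)\ell\ln b$. Since $D=\ell b\le n/\ln n$, we have $\ln D!\le n$. For a large enough constant $C$, \eqref{eq:names} yields $\Ra\ge cn\ln b$. Finally $F\le n\ln(1+(s+2)/\ln n)=O(n\ln b)$. \hfill$\blacksquare$

\section{Proof of the Upper Bound in Theorem~\ref{thm:main}}\label{app:Upper}

If $s>e^{\sqrt{\ln n}}$, then $\delta(y)=\ln s-\ln\ln n+O(1)\sim\ln s$, and Lemma~\ref{lem:red}(c) suffices. Assume from now on that $s\le e^{\sqrt{\ln n}}$. Then $s^2\ln n=o(F)$, so by Lemma~\ref{lem:red}(b) it is enough to bound $\ln S(T)$.

\paradot{Poissonization}
By Lemma~\ref{lem:red}(a), I may take the alphabet to be finite. Give symbol $i$ the rate vector $\lambda_i:=(T_zp_z(i))_z$, so that $\sum_i|\lambda_i|=n$. Draw independent count vectors from the laws $\pi_{\lambda_i}$, and let $P_\lambda(\varphi)$ be the law of their profile.

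Conditioned on summing to $T$, these vectors have the law of the true count vectors. That event has probability $\omega(T)\ge(e\sqrt n)^{-s}$. Patterns with the same profile are equally likely, so
\begin{equation}\label{eq:pois}
 S(T)\ \le\ 2(e\sqrt n)^s\sum_{\varphi}\sup_\lambda P_\lambda(\varphi).
\end{equation}
The sum is over profiles of total count $n$, and the supremum is over finite lists with $\sum_i|\lambda_i|=n$.

\paradot{Generating series}
Introduce a variable $\xi_\nu$ for each nonzero $\nu\in\N^s$, and set $\xi_0:=1$. Identify a measure $\mu$ on $\N^s$ with the linear form $\sum_\nu\mu(\nu)\xi_\nu$. Monomials correspond to profiles, and $P_\lambda(\varphi)$ is the coefficient of $\varphi$ in $\prod_i\pi_{\lambda_i}$.

For series with nonnegative coefficients, write $A\preceq A'$ if every monomial of total count at most $n$ has no larger a coefficient in $A$ than in $A'$. This relation is preserved by sums and products. Let $\|A\|_\delta$ be the value of $A$ at $\xi_\nu=e^{-\delta|\nu|}$. If one series $A$ satisfies $\prod_i\pi_{\lambda_i}\preceq A$ for all lists, then for every $\delta\ge0$,
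\begin{equation}\label{eq:tilt}
 \sum_\varphi\sup_\lambda P_\lambda(\varphi)\ \le\ e^{\delta n}\|A\|_\delta .
\end{equation}
The next two lemmas supply the factors of such a series.

\begin{lemma}[Sampling]\label{lem:sample}
Let $1\le k\le s\kappa$ and suppose $K:=n/k\ge s^2$. There is a series $A^{\rm fr}$ with the following properties.
\begin{itemize}
\item If $G$ is a measure on $[0,\infty)^s$ of mass at most $K$ with $\int|\lambda|\,dG\le n$, then $f_G:=\int\pi_\lambda\,dG$ satisfies $\exp(f_G)\preceq A^{\rm fr}$.
\item For every $y'\in(0,1)$ we have $\ln\|A^{\rm fr}\|_{\delta(y')}\le CK+e\,s^2y'^{-s}$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:round} with $\Delta=1/s$ independently to each coordinate. This gives $f_G\le f_{G'}$ for a measure $G'$ on the grid $\{\frac1s,\frac4s,\frac9s,\dots\}^s$, with mass at most $eK$ and first moment at most $e(n+K)$. Add mass at $(\frac1s,\dots,\frac1s)$ until the total is exactly $eK$. The first moment is now at most $3en$.

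Put $t:=\lceil K/s^2\rceil\le2K/s^2$. Draw $\Lambda_1,\dots,\Lambda_t$ independently from $G'/(eK)$, so that $\E|\Lambda_u|\le3k$. Define
\[
 g_\Lambda:=\frac{eK}t\Big(\omega+\sum_{u=1}^t\pi_{\Lambda_u}\Big).
\]
For fixed $\nu$, the variable $Y:=\sum_u\pi_{\Lambda_u}(\nu)/\omega(\nu)$ is a sum of independent variables with values in $[0,1]$. Therefore
\[
 \E\frac1{1+Y}=\int_0^1\E r^Y\,dr\le\int_0^1e^{-(1-r)\E Y}dr\le\frac1{\E Y}.
\]
Since $f_{G'}(\nu)/g_\Lambda(\nu)=\E Y/(1+Y)$, Jensen's inequality gives $\ln f_{G'}(\nu)\le\E\ln g_\Lambda(\nu)$. Summing over the members $\nu_j$ of any profile yields
\[
 \sum_j\ln f_G(\nu_j)\ \le\ 3t+\E\Big[\sum_j\ln g_\Lambda(\nu_j)-\frac1k\sum_u|\Lambda_u|\Big].
\]
Some outcome $\Lambda$ attains at least the expectation.

The coefficient of a profile in $\exp(f)$ is $e^{f(0)}\prod_jf(\nu_j)$, divided by the factorials of its multiplicities. As $f_G(0)\le K$, the first property holds for
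\[
 A^{\rm fr}:=e^{K+3t}\sum_\Lambda e^{-\sum_u|\Lambda_u|/k}\exp(g_\Lambda),
\]
where $\Lambda$ ranges over all multisets of $t$ grid points.

By \eqref{eq:tree}, $\ln\|\exp(g_\Lambda)\|_{\delta(y')}\le eK+es^2y'^{-s}$. It remains to sum the weights. Give each grid point $\lambda$ the weight $w(\lambda):=e^{-|\lambda|/k}\le1$. The total is
\[
 N:=\Big(\sum_{u\ge1}e^{-u^2/(sk)}\Big)^s\le(sk)^{s/2}\le s^s\Phi .
\]
For $0<r<1$, the total weight of the multisets of size $t$ is at most
$r^{-t}\prod_\lambda(1-rw(\lambda))^{-1}\le r^{-t}(1-r)^{-N}$.
With $r=t/(N+t)$ this is at most $(e(1+N/t))^t$. Finally $t\ge\Phi/s^3$, so $N/t\le s^{s+3}$, and $t\ln(e(1+N/t))\le CK$.
\end{proof}

\begin{lemma}[Dictionary]\label{lem:dict}
For $b\ge1$ and $r>0$ there is a set of at most $(C(b^2+br/s))^{s/2}$ probability laws on $\N^s$ with the following property. Every $\pi_\lambda$ with $|\lambda|\le r$ is bounded pointwise by a nonnegative combination of them with total weight at most $\exp(Cse^{-b})$.
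\end{lemma}
\begin{proof}
Consider one coordinate first. Let $h:=1$ if $\lambda<4b$. Otherwise let $h$ be the power of two with $bh^2\le\lambda<4bh^2$. Write $\beta_j$ for the Binomial$(j,\frac12)$ law. Since $\pi_{2\lambda}(j)\beta_j(x)=\pi_\lambda(x)\pi_\lambda(j-x)$,
\[
 \sum_{j\in h\N}h\,\pi_{2\lambda}(j)\,\beta_j(x)=\pi_\lambda(x)\cdot h\,\pi_\lambda\{i:i\equiv-x\bmod h\}.
\]
The last factor is $1$ if $h=1$. Otherwise, expanding in $h$-th roots of unity shows that it differs from $1$ by at most
\[
 \sum_{u=1}^{h-1}e^{-\lambda(1-\cos(2\pi u/h))}\ \le\ 2\sum_{u\ge1}e^{-8\lambda u^2/h^2}\ \le\ 3e^{-8b}=:\eta .
\]
So $\pi_\lambda\le(1-\eta)^{-1}\sum_{j\in h\N}h\pi_{2\lambda}(j)\beta_j$. The same estimate at mean $2\lambda$ gives $\sum_{j\in h\N}h\pi_{2\lambda}(j)\le1+\eta$.

For $j>64bh^2$ we have $\pi_{2\lambda}(j)\le\pi_{8bh^2}(j)$. These terms of the sum are thus bounded by a single measure that depends only on $b$ and $h$. By Chernoff's bound its mass is at most $he^{-64bh^2}\le e^{-b}$. Normalize this measure, and add to it the laws $\beta_j$ with $j\in h\N$ and $j\le64bh^2$. These at most $Cbh$ laws dominate every $\pi_\lambda$ with modulus $h$, with total weight at most $1+Ce^{-b}$.

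Now take products over the coordinates. The moduli satisfy $\sum_zh_z^2\le s\mu$, where $\mu:=1+r/(sb)$. The number of product laws required is therefore at most
\[
 \sum_{h:\,\sum_zh_z^2\le s\mu}\ \prod_zCbh_z
 \ \le\ e^s\Big(Cb\sum_{j\ge0}2^je^{-4^j/\mu}\Big)^s\ \le\ (Cb\sqrt\mu)^s .
\]
\end{proof}

\paradot{Choice of parameters}
I use a threshold $k$, a smaller or equal threshold $r_0$, and a cutoff $b$. As before, $K:=n/k$.

{\em Case I: $\kappa\le\sqrt{\ln n}$.} Put $k=r_0=b:=\lfloor\ln n/(2\ln(s+1))\rfloor$. Here $s+2\ge4\ln n/\ln\ln n$, which implies $1\le k\le s$. Moreover $K=O(n\ln(s+1)/\ln n)=o(F)$. For $s\le\ln^2n$ this follows from $F\ge n/(2\sqrt{\ln n})$, and for larger $s$ from $F\ge n$.

{\em Case II: $\kappa>\sqrt{\ln n}$.} Put $k:=\eps_0\sqrt s\,\kappa$, $r_0:=1$ and $b:=\lceil\ln k\rceil$, where $\eps_0<1$ is an absolute constant chosen below. Here $s\le\ln n\le\kappa^2$, so $k\le\kappa^2$. Moreover $K=\Phi/(\eps_0\sqrt s)$.

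Lemma~\ref{lem:sample} applies in both cases.

\paradot{Splitting the symbols}
I bound each $\pi_{\lambda_i}$ by $A_i+w_i\pi_{\lambda_i'}$, in such a way that
\begin{equation}\label{eq:split}
 w_i\le|\lambda_i|/k\qquad\text{and}\qquad w_i|\lambda_i'|\le|\lambda_i| .
\end{equation}

{\em Frequent symbols, $|\lambda_i|>k$.} Take $A_i=0$, $w_i=1$ and $\lambda_i'=\lambda_i$.

{\em Rare symbols, $0<r:=|\lambda_i|\le r_0$.} Let $A_i$ be $\pi_{\lambda_i}$ restricted to $|\nu|\le b$, and put $\lambda_i':=(b/r)\lambda_i$. For $|\nu|>b$,
\[
 \pi_{\lambda_i}(\nu)/\pi_{\lambda_i'}(\nu)\ \le\ (r/b)^{b+1}e^{b-r}=:w_i .
\]
Always $w_i\le r/b$. In Case II also $w_i\le r(e/b)^b\le re^{-b}\le r/k$, because $b\ge e^2$. So \eqref{eq:split} holds.

{\em Intermediate symbols, $r_0<|\lambda_i|\le k$.} These occur only in Case II. Take $w_i=0$. Say that $i$ has level $l\ge0$ if $2^{-l-1}k<|\lambda_i|\le2^{-l}k$. Let $A_i$ be the combination given by Lemma~\ref{lem:dict} with parameters $b_l:=1+l+\ln s$ and $r=2^{-l}k$.

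Below I construct a series $A^{\rm lo}$, independent of the list, such that $\prod_{i\in I}A_i\preceq A^{\rm lo}$ for every set $I$ of symbols. Let $G$ put mass $w_i$ at $\lambda_i'$. By \eqref{eq:split}, $G$ is admissible in Lemma~\ref{lem:sample}. Expanding the product then gives
\begin{equation}\label{eq:dom}
 \prod_i\pi_{\lambda_i}\ \preceq\ A^{\rm lo}\prod_i(1+w_i\pi_{\lambda_i'})\ \preceq\ A^{\rm lo}\exp(f_G)\ \preceq\ A^{\rm lo}A^{\rm fr}.
\end{equation}
The series $A^{\rm lo}$ has one factor for the rare symbols and one for each level. By the {\em cost} of a factor I mean the logarithm of its value at $\xi\equiv1$.

\paradot{Cost of the rare symbols}
A product of their $A_i$ has coefficients at most $1$. It is therefore dominated by the sum of all monomials in the variables $\xi_\nu$ with $0<|\nu|\le b$ and with exponents at most $n$. The cost is at most $\binom{b+s}s\ln(n+1)$.

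In Case I, $\binom{b+s}s\le(s+1)^b\le\sqrt n$. In Case II, $\binom{b+s}s\le(3\ln\kappa)^s$ and $\ln(n+1)\le(s+2)\ln\kappa$, while $\Phi=\kappa^{s/2}$ and $\kappa\to\infty$. Either way the cost is $o(F)$.

\paradot{Cost of the intermediate symbols}
Level $l$ contains at most $K_l:=2^{l+1}K$ symbols, and each has total weight at most $\exp(Ce^{-l})$. So a product of their $A_i$ is dominated by $\exp(CK_le^{-l})$ times the sum, over all multisets of at most $K_l$ dictionary laws, of the product of those laws. The weights contribute $\sum_lCK_le^{-l}=O(K)$ to the cost.

To count the multisets, note that $2^l\le k\le\kappa^2$. Hence $b_l=O(\ln\kappa)$ and
\[
 b_l^2\le\eps_0\sqrt\kappa\le\eps_0\kappa\,2^{-l/4},\qquad
 b_l2^{-l}k/s\le C\eps_0\kappa\,2^{-l/4}.
\]
If $\eps_0$ is small enough, the dictionary of level $l$ therefore has size at most
\[
 (C\eps_0\kappa\,2^{-l/4})^{s/2}\ \le\ N_l:=2^{-s-l/8}\Phi .
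\]
The logarithm of the number of multisets is at most $N_l\ln(e(1+K_l/N_l))\le CN_l(l+s)$. Summing over $l$ gives $O(s2^{-s}\Phi)=O(K)$. Altogether,
\[
 \ln\|A^{\rm lo}\|_0=O(K)+o(F).
\]

\paradot{Choice of the tilt}
Write $y=e^{-L}$, and take $y'=e^{-L'}$ with $L':=L-3(\ln s)/s$. Then $y'^{-s}=\Phi/s^3$. Since $1/s\le3L/\ln n$, we have $L-L'\le9L/\sqrt{\ln n}$, so $L'\ge L/2$. As a function of $L$,
\[
 -\frac{d\ln\delta}{dL}=\frac{y^2}{(1-y)\delta(y)}\le\frac2{1-y}\le2+\frac2L .
\]
It follows that $\ln(\delta(y')/\delta(y))\le6(\ln s)/s+36/\sqrt{\ln n}$.

Combining \eqref{eq:pois}, \eqref{eq:tilt}, \eqref{eq:dom} and Lemma~\ref{lem:sample} now gives
\[
 \ln S(T)\ \le\ n\,\delta(y')+\frac{e\Phi}s+O(K)+o(F)\ \le\ \Big(1+\frac C{\sqrt s}+o(1)\Big)F .
\]
This completes the proof of Theorem~\ref{thm:main}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:online}}\label{app:Online}

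For $s\le\frac12\ln n$ and large $n$ we have $\eps\le1$. The types at scale $a$ correspond to positive integer vectors of Euclidean length at most $2\sqrt s/\eps$. By a volume bound there are at most $(5/\eps)^s$ of them. Hence $|\G|\le C(5/\eps)^s\ln n\le Cn$.

\paradot{$U_t$ is a sub-probability}
Take any finite list of vectors $v_i\in[0,\infty)^s$, not necessarily normalized, and put $\mu:=\sum_iv_i$. Define
\[
 u_t(v):=e^{t-\langle\mu,T\rangle}\sum_{i_1,\dots,i_m\text{ distinct}}\ \prod_{j=1}^mv_{i_j}^{\nu_j}.
\]
If $v_i=(p_z(i))_z$, then $u_n(v)=P_p(\psi|z)$. In general, if the next state is $z$, the values of $u_{t+1}$ over the $m+1$ continuations sum to
\[
 \mu_ze^{1-\mu_z}\,u_t\ \le\ u_t .
\]
Now let the list contain independent Poisson$(G_g)$ numbers of copies of the types $g$. The formula for Poisson factorial moments gives $\E u_t=U_t(G)$, as defined in \eqref{eq:U}. So the values of $U_{t+1}$ sum to at most $U_t$, and $U_0=1$. The estimator therefore assigns probability at least $U_n$ to the pattern.

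\paradot{Regret}
By Lemma~\ref{lem:red}(a), at a cost of $\ln2$ it suffices to consider $p$ on $n^2$ symbols. Let $a_i$ be the smallest scale that is at least $|v_i|$. Then $\sum_ia_i\le2s+1/n\le3s$.

Round all coordinates of all $v_i$ independently by Lemma~\ref{lem:round}, with $\Delta=\Delta_{a_i}$. The rounded vectors satisfy $|v_i'|\le2|v_i|+2s\Delta_{a_i}\le4a_i$, so they belong to $\G$. Apply the inequality of the lemma, with $\tau=T_z$, to each term of $u_n$. This gives
\[
 P_p(\psi|z)\ \le\ e^{n\sum_i\Delta_{a_i}}\,\E u_n(v')\ \le\ e^{3\eps^2n}\max_{v'}u_n(v').
\]
Let the maximizing list contain $N_g\le n^2$ copies of type $g$. Then $U_n(G)\ge u_n(v')\prod_g\pi_{G_g}(N_g)$.

As a function of $G_g$, the factor $\pi_{G_g}(N_g)$ is the density of a Gamma variable with shape $N_g+1$. Its mass on $[\frac12,B]$ is at least $e^{-1/2}-\frac14>\frac13$. Hence $U_n\ge(3B)^{-|\G|}u_n(v')$, and the regret is at most
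\[
 \ln2+3\eps^2n+|\G|\ln(3B)=O\big(n^{s/(s+2)}(\ln n)^{4/(s+2)}\big).
\]

\paradot{Computation}
Each $M_G(\nu)$ is linear in $G$, so $U_t(G)$ is log-concave in $G$. On the box, the partial derivatives of its logarithm lie in $[-1,2n]$.

I use the following result of \cite{AK91}. Let a positive function on a box be log-concave with a Lipschitz logarithm. Then its integral can be estimated to relative error $\gamma$, with failure probability $\rho$, in time polynomial in the dimension, the side length, the Lipschitz constant, $1/\gamma$ and $\ln(1/\rho)$.

At most $n(n+1)$ integrals are needed. Take $\gamma=1/n$ and $\rho=2^{-n}/(n(n+1))$, and normalize the estimates at each step. With probability at least $1-2^{-n}$, every prediction is at least $\frac{n-1}{n+1}$ times the exact one. This adds $O(1)$ to the regret. \hfill$\blacksquare$

\section{List of Notation}\label{app:Notation}

\begin{tabbing}
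\hspace{0.2\textwidth}\=\kill
$n$, $s$ \> sequence length and number of states\\
$z$, $T$, $p$ \> state(s), state counts, emission laws\\
$\psi$, $\nu$, $\varphi$ \> pattern, count vector of a symbol, profile\\
$\Rw$, $\Ra$ \> worst-case and expected redundancy for hidden states\\
$V$ \> minimax regret for visible states\\
$y$, $\kappa$, $\Phi$ \> $n^{-1/(s+2)}$, $y^{-2}$, $n^{s/(s+2)}$\\
$\delta(y)$, $F$ \> $-\ln(1-y)-y$ and $n\delta(y)$\\
$\pi_\lambda$, $\omega$ \> Poisson law and its envelope over $\lambda$\\
$S(T)$ \> Shtarkov sum of patterns given the state counts\\
$\G$, $G$, $U_t$ \> symbol types, their intensity, mixture weight of the estimator
\end{tabbing}

\end{document}
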